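\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in, right=1in, bottom=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{An Elementary Proof of the Sharp Convergence Rate\\
in Homogenization of Higher Order Elliptic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu, Shen and Xu proved an $O(\e)$ convergence rate in $W^{m-1,2d/(d-1)}$ for
symmetric elliptic systems of order $2m$ with bounded measurable periodic
coefficients in Lipschitz domains. We give a short, self-contained proof based on
energy estimates. The boundary layer of the dual problem is controlled by
translating its solution into the domain by a period of the coefficients. No
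regularity theory for the homogenized operator is needed.
\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. For $\e>0$ we study
the solution $u_\e:\Omega\to\R^n$ of
\begin{equation}\label{eq}
\begin{cases}
\mathcal L_\e u_\e=F&\text{in }\Omega,\\
Tr(D^\gamma u_\e)=g_\gamma&\text{on }\partial\Omega,\quad |\gamma|\le m-1,
\end{cases}
\qquad
\mathcal L_\e=(-1)^m\sum_{|\alpha|=|\beta|=m}
D^\alpha\big(A^{\alpha\beta}(x/\e)D^\beta\big).
\end{equation}
Each $A^{\alpha\beta}$ is a real, measurable $n\times n$ matrix. We write
$\nabla^ku=(D^\alpha u)_{|\alpha|=k}$ and
$A\nabla^mu\cdot\nabla^mv=\sum A^{\alpha\beta}D^\beta u\cdot D^\alpha v$.
The hypotheses on $A$ are that, for some $\mu>0$,
\begin{gather}
\|A^{\alpha\beta}_{ij}\|_{L^\infty(\R^d)}\le1/\mu,\qquad
\int_{\R^d}A\nabla^m\phi\cdot\nabla^m\phi\ge\mu\int_{\R^d}|\nabla^m\phi|^2
\quad\text{for }\phi\in C_c^\infty(\R^d;\R^n),\label{ell}\\
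A(y+z)=A(y)\quad\text{for }z\in\mathbb Z^d,\label{per}\\
A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}.\label{sym}
\end{gather}
The homogenized operator $\mathcal L_0$ has constant coefficients $\bar A$, whose
definition is recalled in Section 2. Let $u_\e,u_0\in H^m(\Omega;\R^n)$ be weak
solutions of (\ref{eq}) for $\mathcal L_\e$ and $\mathcal L_0$, with the same
$F\in H^{-m}(\Omega;\R^n)$ and the same boundary data. All that we use about them
is that $u_\e-u_0\in H^m_0(\Omega;\R^n)$ and
\begin{equation}\label{weak}
\int_\Omega A(x/\e)\nabla^mu_\e\cdot\nabla^m\psi
=\int_\Omega\bar A\nabla^mu_0\cdot\nabla^m\psi
\qquad\text{for all }\psi\in H^m_0(\Omega;\R^n).
\end{equation}

Our purpose is to give a simple proof of the following result of W.~Niu, Z.~Shen
and Y.~Xu \cite[Theorem 1.1]{nsx}.

\begin{theorem}\label{main}
Suppose that $\Omega$ is a bounded Lipschitz domain in $\R^d$, $d\ge2$, that $A$
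satisfies (\ref{ell})--(\ref{sym}), and that $u_0\in H^{m+1}(\Omega;\R^n)$. Then,
with $q=\frac{2d}{d-1}$,
\begin{equation}\label{rate}
\|u_\e-u_0\|_{W_0^{m-1,q}(\Omega)}\le C\e\|u_0\|_{H^{m+1}(\Omega)},
\end{equation}
where $C$ depends only on $d,n,m,\mu$ and $\Omega$.
\end{theorem}

The argument also gives (\ref{rate}) for an explicit range of larger $q$; see
Remark \ref{larger}. The interior estimates of \cite{nsx} are separate results and
are not discussed here.

For second-order operators in $C^{1,1}$ domains, the $O(\e)$ rate in $L^2$ goes
back to G.~Griso \cite{gr} and T.~Suslina \cite{su}. In Lipschitz domains, rates
with a logarithmic loss were found in \cite{kls}, and the case $m=1$ of
(\ref{rate}) is due to Shen \cite{sh}; see also \cite[Section 2.4]{lect}.
Operators of higher order were treated in $\R^d$ in \cite{ksu,pa} and in $C^{2m}$
domains in \cite{su2}. Niu and Xu \cite{nx} later obtained nearly optimal rates in
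$H^{m-1}$ in Lipschitz domains, without the symmetry of $A$ or the extra
regularity of $u_0$.

The proofs of (\ref{rate}) known to us proceed by duality. They expand both $u_\e$
and the solution of the dual problem in two scales, and must then estimate the
homogenized dual solution near $\partial\Omega$. In \cite{nsx} this is done with
fundamental solutions, Calder\'on--Zygmund and fractional integral estimates, and
the deep nontangential maximal function estimates of J.~Pipher and G.~Verchota
\cite{pv,ve}. The proof below uses none of these, and it never homogenizes the dual
problem. Its tools are the Lax--Milgram theorem, Fourier series, and the basic
extension, Sobolev and Poincar\'e theorems.

The proof has two new steps. The first is a direct estimate of the oscillating dual
solution $\psi$ in the $\e$-layer at the boundary. Cut $\psi$ off to a boundary
ball, and shift the resulting function $v$ inward by a vector of $\e\mathbb Z^d$ of
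length comparable to $\e$. The shifted function $\tau v$ has the same energy as
$v$ and vanishes in the layer. Symmetry then shows that $v-\tau v$, and hence
$\psi$ in the layer, has energy $O(\e)$. Used on balls of unit size, this gives the
rate in $H^{m-1}$, but it just misses the exponent $\frac{2d}{d-1}$, because the
resulting bounds for the dyadic pieces of the test function do not decay. The second step is
to treat the piece at scale $r$ with balls of the larger radius $r^{4/5}$. Since
$\nabla^mu_0\in H^1$ cannot concentrate on small boundary balls, this gains a
factor $r^{1/10}$, and the pieces can be summed.

Several ideas come from earlier work. Comparing a solution with its inward
translates is Nirenberg's method, in the variational form that G.~Savar\'e
\cite{sa} developed for Lipschitz domains. Differences over one period were used by
C.~Kenig and Shen \cite{ks} to prove large-scale Rellich estimates. For scalar
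second-order equations with zero right-hand side, our Lemma \ref{rellich} is
contained in \cite[Lemma 3.4]{ks}; see also \cite[Section 2.3]{sz}. The use of
duality follows \cite{gr,su,sh,nsx}. The material of Section 2 and the computation
in Lemma \ref{expansion} are standard \cite{pa,sh,nsx}, and we include their
proofs.

\section{Preliminaries}

Throughout, $q=\frac{2d}{d-1}$ and $p=\frac{2d}{d+1}$ is its conjugate exponent.
Thus
\[
\frac12-\frac1q=\frac1p-\frac12=\frac1{2d},\qquad 2<q\le4 .
\]
The constant $C$ depends at most on $d,n,m,\mu$ and $\Omega$. We omit target spaces
from the notation, write $\|\cdot\|_s$ for the norm of $L^s(\R^d)$, and put
$g^\e(x)=g(x/\e)$. Functions in $H^m_0(\Omega)$ are extended by zero, so that they
belong to $H^m(\R^d)$. By (\ref{ell})--(\ref{sym}), scaling and density, the form
\[
a(u,v)=\int_{\R^d}A^\e\nabla^mu\cdot\nabla^mv,\qquad u,v\in H^m(\R^d),
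\]
is symmetric, satisfies $a(v,v)\ge\mu\|\nabla^mv\|_2^2$, and is unchanged when $u$
and $v$ are translated by the same vector of $\e\mathbb Z^d$.

\subsection{Correctors and dual correctors}

In this subsection all multi-indices have length $m$, and $Q=[0,1]^d$. Apply
(\ref{ell}) to $\theta(x/N)\phi(x)$, with $\theta\in C_c^\infty(\R^d)$ and $\phi$
smooth and periodic, divide by $N^d$, and let $N\to\infty$. This shows that the
coercivity inequality also holds on $Q$ for periodic functions. The Lax--Milgram
theorem therefore provides matrix-valued correctors $\chi^\beta\in H^m_{per}(Q)$ of
mean zero, with $\|\chi^\beta\|_{H^m(Q)}\le C$, such that
\begin{equation}\label{flux}
J^{\alpha\beta}=A^{\alpha\beta}+\sum_\gamma A^{\alpha\gamma}D^\gamma\chi^\beta
-\bar A^{\alpha\beta}
\qquad\text{satisfies}\qquad \sum_\alpha D^\alpha J^{\alpha\beta}=0 .
\end{equation}
By definition, $\bar A^{\alpha\beta}$ is the constant for which $J^{\alpha\beta}$
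has mean zero.

Using Fourier series, solve $\sum_\gamma D^{2\gamma}b^{\alpha\beta}=J^{\alpha\beta}$
with $b^{\alpha\beta}\in H^{2m}_{per}(Q)$ of mean zero. Then
$\sum_\alpha D^\alpha b^{\alpha\beta}=0$ by (\ref{flux}). Hence the dual correctors
$\Phi^{\gamma\alpha\beta}=D^\gamma b^{\alpha\beta}-D^\alpha b^{\gamma\beta}$
satisfy
\begin{equation}\label{dualcor}
\Phi^{\gamma\alpha\beta}=-\Phi^{\alpha\gamma\beta},\qquad
\sum_\gamma D^\gamma\Phi^{\gamma\alpha\beta}=J^{\alpha\beta},\qquad
\|\Phi^{\gamma\alpha\beta}\|_{H^m(Q)}\le C .
\end{equation}

\subsection{A smoothing operator}

Write $\phi_\e(x)=\e^{-d}\phi(x/\e)$. Choose a nonnegative
$\varphi\in C_c^\infty(B(0,1))$ with integral one, and let $S_\e V=\varphi_\e*V$.
Averaging the inequality $\|V-V(\cdot-h)\|_2\le|h|\,\|\nabla V\|_2$ over $h$ gives
\begin{equation}\label{mollify}
\|V-S_\e V\|_2\le\e\|\nabla V\|_2 .
\end{equation}
For $g\in H^m_{per}(Q)$ define $K_gV=\e^mg^\e S_\e V$. This operator maps
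$L^2(\R^d)$ into $H^m(\R^d)$.

\begin{lemma}\label{smooth}
Suppose that $\|g\|_{H^m(Q)}\le C$. Then, for every measurable $E\subset\R^d$ and
$|\alpha|=m$,
\begin{align}
\|\nabla^mK_gV\|_{L^2(E)}&\le C\|V\|_{L^2(E+B(0,\e))},\label{K1}\\
\|\nabla^{m-1}K_gV\|_q&\le C\e\|V\|_q,\label{K2}\\
\|D^\alpha K_gV-(D^\alpha g)^\e S_\e V\|_2&\le C\e\|\nabla V\|_2.\label{K3}
\end{align}
\end{lemma}

\begin{proof}
If $\phi\in C_c^\infty(B(0,1))$ and $1\le s<\infty$, then
$|\phi_\e*V(x)|^s\le C_\phi\,\e^{-d}\int_{B(x,\e)}|V|^s$. By Fubini's theorem,
every periodic function $\omega$ satisfies
\begin{equation}\label{fubini}
\|\omega^\e(\phi_\e*V)\|_{L^s(E)}
\le C_\phi\|\omega\|_{L^s(Q)}\|V\|_{L^s(E+B(0,\e))}.
\end{equation}
For $|\alpha|\le m$, the Leibniz rule reads
\[
D^\alpha K_gV=\e^{m-|\alpha|}\sum_{\beta\le\alpha}\binom\alpha\beta
(D^{\alpha-\beta}g)^\e\,\big((D^\beta\varphi)_\e*V\big).
\]
Applying (\ref{fubini}) to each term gives (\ref{K1}). It also gives (\ref{K2}),
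since $H^m(Q)\subset W^{m-1,q}(Q)$. For (\ref{K3}), first move one derivative onto
$V$ in each term with $\beta\ne0$, using
$(\partial_j\phi)_\e*V=\e\,\phi_\e*\partial_jV$.
\end{proof}

\subsection{Boundary layers}

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$\Omega_t=\{x\in\Omega:\delta(x)<t\}$. Dilating $\Omega$ and $\e$ by a factor that
depends only on $\Omega$, we may assume the following. There is $M\ge1$ such that
each $x_0\in\partial\Omega$ admits a unit vector $e$ and an $M$-Lipschitz function
$\rho$ on $\R^d$ with
\begin{equation}\label{chart}
\rho(x+te)=\rho(x)+t,\qquad \Omega\cap B(x_0,4)=\{\rho>0\}\cap B(x_0,4).
\end{equation}
(The function $\rho$ is the height above the boundary graph.) As $\rho$ vanishes on
$\partial\Omega\cap B(x_0,4)$, we have $|\rho|\le M\delta$ in $B(x_0,2)$. Each line
parallel to $e$ meets the slab $\{|\rho|\le Mt\}$ in a segment of length $2Mt$. In
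particular,
\begin{equation}\label{measure}
|\{\delta\le t\}\cap B(x_0,2R)|\le CtR^{d-1}\qquad\text{for }t>0,\ 0<R\le1 .
\end{equation}

\begin{lemma}\label{trace}
If $V\in H^1(\R^d)$, $2\le s\le q$ and $t>0$, then
$\int_{\{\delta\le t\}}|V|^s\le Ct\|V\|^s_{H^1(\R^d)}$.
\end{lemma}

\begin{proof}
For $t\ge1$ this is the Sobolev inequality. For $t<1$, the set $\{\delta\le t\}$ is
covered by a fixed number of slabs $\{|\rho|\le Mt\}$. On almost every line
parallel to $e$ we have $\sup|V|^s\le s\int|V|^{s-1}|\nabla V|$. The integral of
$|V|^s$ over a slab is therefore at most $Ct\|V\|_{2s-2}^{s-1}\|\nabla V\|_2$.
Finally, $H^1(\R^d)\subset L^{2s-2}(\R^d)$ because
$2\le2s-2\le\frac{2(d+1)}{d-1}$.
\end{proof}

\section{A large-scale Rellich estimate}

Given an array $f=(f^\alpha)_{|\alpha|=m-1}$ in $L^2(\R^d)$, let
$\psi\in H^m_0(\Omega)$ be the solution of the dual problem
\begin{equation}\label{dual}
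a(\psi,\phi)=\int_{\R^d}f\cdot\nabla^{m-1}\phi
\qquad\text{for all }\phi\in H^m_0(\Omega).
\end{equation}
Set $L=M(4+2\sqrt d)$, and note that $L>6$.

\begin{lemma}\label{rellich}
Let $B=B(x_0,R)$, where $x_0\in\partial\Omega$ and $L\e\le R\le1$. Then
\begin{equation}\label{layer}
\int_{B\cap\Omega_{3\e}}|\nabla^m\psi|^2
\le\frac{C\e}{R}\int_{2B}\big(|\nabla^m\psi|^2+R^2|f|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\Omega,\e,\psi,f$ by $\Omega/R$, $\e/R$, $R^{-m}\psi(R\,\cdot)$,
$Rf(R\,\cdot)$ preserves (\ref{chart}) and (\ref{dual}). It thus suffices to treat
$R=1$, with a constant depending only on $d,n,m,\mu$ and $M$.

Choose $\eta\in C_c^\infty(2B)$ with $\eta=1$ on $B$. Choose $h\in\e\mathbb Z^d$
within distance $\sqrt d\,\e$ of the vector $M(4+\sqrt d)\e e$. Then
$|h|\le L\e\le1$ and $\rho(x+h)\ge\rho(x)+4M\e$ for all $x$. Put
\[
v=\eta\psi,\qquad \tau v=v(\cdot-h),\qquad \zeta=v-\tau v .
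\]
The support of $\tau v$ is a compact subset of $3B\cap\{\rho\ge4M\e\}\subset\Omega$,
while $\rho<3M\e$ on $B\cap\Omega_{3\e}$. Hence $\zeta\in H^m_0(\Omega)$, and
$\zeta=\psi$ on $B\cap\Omega_{3\e}$. Since $a$ is symmetric and
$a(\tau v,\tau v)=a(v,v)$,
\begin{equation}\label{key}
\mu\int_{B\cap\Omega_{3\e}}|\nabla^m\psi|^2\le a(\zeta,\zeta)
=2a(v,v)-2a(v,\tau v)=2a(v,\zeta).
\end{equation}

To estimate $a(v,\zeta)$, let $P\phi=\nabla^m(\eta\phi)-\eta\nabla^m\phi$. This is a
differential operator of order $m-1$ with smooth coefficients supported in $2B$. We
have
\begin{align*}
a(v,\zeta)
&=a(\psi,\eta\zeta)-\int A^\e\nabla^m\psi\cdot P\zeta
+\int A^\e P\psi\cdot\nabla^m(v-\tau v)\\
&=\int f\cdot\nabla^{m-1}(\eta\zeta)-\int A^\e\nabla^m\psi\cdot P\zeta
+\int A^\e\big(P\psi-(P\psi)(\cdot+h)\big)\cdot\nabla^mv,
\end{align*}
where the second line uses (\ref{dual}) and $A^\e(\cdot+h)=A^\e$. Let
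$N=\|\nabla^m\psi\|_{L^2(2B)}$. Since $\psi$ vanishes on the ball
$B(x_0-e,1/M)\subset2B$, Poincar\'e's inequality gives
$\|\psi\|_{H^m(2B)}\le CN$. Thus $\|v\|_{H^m(\R^d)}+\|P\psi\|_{H^1(\R^d)}\le CN$,
and since $|h|\le L\e$,
\[
\|\zeta\|_{H^{m-1}(\R^d)}+\|P\psi-(P\psi)(\cdot+h)\|_2\le C\e N .
\]
It follows that $|a(v,\zeta)|\le C\e N\big(\|f\|_{L^2(2B)}+N\big)$. Together with
(\ref{key}), this proves (\ref{layer}).
\end{proof}

\section{Convergence rates}

By linearity we may assume that $\|u_0\|_{H^{m+1}(\Omega)}\le1$. Extend
$\nabla^mu_0$ to an array $U=(U^\beta)_{|\beta|=m}$ with
$\|U\|_{H^1(\R^d)}\le C$. For any such array $V$, write
$KV=\sum_\beta K_{\chi^\beta}V^\beta$. With $\Sigma=\{x\in\R^d:\delta(x)\le2\e\}$,
define
\begin{equation}\label{w}
w_\e=u_\e-u_0-K(1_{\Omega\setminus\Sigma}U),\qquad
G=|\nabla^mK(1_\Sigma U)| .
\end{equation}
The function $K(1_{\Omega\setminus\Sigma}U)$ has compact support in $\Omega$, so
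$w_\e\in H^m_0(\Omega)$.

\begin{lemma}\label{expansion}
For every $\psi\in H^m_0(\Omega)$,
\begin{equation}\label{residual}
|a(w_\e,\psi)|\le C\e\|\nabla^m\psi\|_2+C\int_{\Omega_{3\e}}G\,|\nabla^m\psi| .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\psi\in C_c^\infty(\Omega)$. In $\Omega$ we have
$K(1_{\Omega\setminus\Sigma}U)=KU-K(1_\Sigma U)$. Therefore (\ref{weak}) gives
\[
a(w_\e,\psi)=a(K(1_\Sigma U),\psi)-\int X\cdot\nabla^m\psi,\qquad
X=(A^\e-\bar A)U+A^\e\nabla^mKU .
\]
Since $K(1_\Sigma U)$ is supported in $\{\delta<3\e\}$, the first term is bounded
by the last term of (\ref{residual}). For the second, let $O(\e)$ denote a function
whose $L^2$ norm is at most $C\e$. By (\ref{mollify}), (\ref{K3}) and (\ref{flux}),
and then by (\ref{dualcor}) and (\ref{K3}),
\[
X^\alpha=\sum_\beta(J^{\alpha\beta})^\e S_\e U^\beta+O(\e)
=\sum_{\beta,\gamma}D^\gamma K_{\Phi^{\gamma\alpha\beta}}U^\beta+O(\e).
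\]
The last sum contributes
$(-1)^m\sum_{\alpha,\beta,\gamma}\int K_{\Phi^{\gamma\alpha\beta}}U^\beta\cdot
D^{\alpha+\gamma}\psi$
to $\int X\cdot\nabla^m\psi$. This is zero because $\Phi^{\gamma\alpha\beta}$ is
antisymmetric in $\alpha$ and $\gamma$.
\end{proof}

Next we test $\nabla^{m-1}w_\e$ against a function that lives at a single dyadic
scale.

\begin{lemma}\label{onescale}
Let $r=2^{-k}$ with $k\ge0$ an integer, and let $f\in L^p(\R^d)$ be constant on
each dyadic cube of side $r$. If $k\ge1$, assume also that $f$ has mean zero on
each dyadic cube of side $2r$. Then
\begin{equation}\label{gain}
\Big|\int f\cdot\nabla^{m-1}w_\e\Big|\le C\e\,r^{1/10}\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\|f\|_p=1$. Since $\ell^p\subset\ell^2$ and $d(1/p-1/2)=1/2$,
\begin{equation}\label{bernstein}
\|f\|_{L^2(E)}\le r^{-1/2}\|f\|_{L^p(E)}
\quad\text{whenever $E$ is a union of dyadic cubes of side $r$.}
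\end{equation}
Let $\psi$ solve (\ref{dual}). By Poincar\'e's inequality, on the dyadic cubes of
side $2r$ if $k\ge1$ and in $\Omega$ if $k=0$,
\[
\mu\|\nabla^m\psi\|_2^2\le\int f\cdot\nabla^{m-1}\psi
\le Cr\|f\|_2\|\nabla^m\psi\|_2 .
\]
Hence
\begin{equation}\label{energy}
\|\nabla^m\psi\|_2\le Cr^{1/2}.
\end{equation}
The integral in (\ref{gain}) equals $a(\psi,w_\e)=a(w_\e,\psi)$. By Lemma
\ref{expansion} and (\ref{energy}), it remains to prove that
\[
I:=\int_{\Omega_{3\e}}G\,|\nabla^m\psi|\le C\e\,r^{1/10}.
\]

Set $R=r^{4/5}$, so that $r\le R\le1$ and $(r/R)^{1/2}=r^{1/10}$. By (\ref{K1}) and
Lemma \ref{trace}, $\|G\|_2\le C\e^{1/2}$. If $R<L\e$, this already gives
$I\le C\e^{1/2}r^{1/2}\le C\e(r/R)^{1/2}$.

Suppose now that $R\ge L\e$. Take a maximal $R/2$-separated set
$\{x_i\}\subset\partial\Omega$, and let $B_i=B(x_i,R)$. These balls cover
$\Omega_{3\e}$, as $3\e<R/2$, and the balls $(2+\sqrt d)B_i$ have bounded overlap.
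Put $c_i=\|U\|_{L^2(\Sigma\cap2B_i)}$. Then $\|G\|_{L^2(B_i)}\le Cc_i$ by
(\ref{K1}), and Lemma \ref{rellich} yields
\begin{equation}\label{sum}
I\le C\Big(\frac\e R\Big)^{1/2}\sum_ic_i
\Big\{\|\nabla^m\psi\|_{L^2(2B_i)}+R\,\|f\|_{L^2(2B_i)}\Big\}.
\end{equation}
By (\ref{measure}) and H\"older's inequality,
$c_i\le C(\e R^{d-1})^{1/(2d)}\|U\|_{L^q(\Sigma\cap2B_i)}$. Lemma \ref{trace}, with
$s=2$ and with $s=q$, now gives
\[
\Big(\sum_ic_i^2\Big)^{1/2}\le C\e^{1/2},\qquad
\Big(\sum_ic_i^q\Big)^{1/q}\le C(\e R^{d-1})^{1/(2d)}\e^{1/q}=C\e^{1/2}R^{1/q}.
\]
The dyadic cubes of side $r$ that meet $2B_i$ lie in $(2+\sqrt d)B_i$. So
(\ref{energy}) and (\ref{bernstein}) give
\[
\Big(\sum_i\|\nabla^m\psi\|^2_{L^2(2B_i)}\Big)^{1/2}\le Cr^{1/2},\qquad
\Big(\sum_i\|f\|^p_{L^2(2B_i)}\Big)^{1/p}\le Cr^{-1/2}.
\]
Applying H\"older's inequality to the two sums in (\ref{sum}), we find
\begin{equation}\label{final}
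I\le C\e\Big\{(r/R)^{1/2}+(R/r)^{1/2}R^{1/q}\Big\}\le C\e\,r^{1/10},
\end{equation}
because $(R/r)^{1/2}=r^{-1/10}$ and $R^{1/q}\le R^{1/4}=r^{1/5}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $f=(f^\alpha)_{|\alpha|=m-1}$ be continuous with compact support. Let $E_kf$ be
obtained by averaging $f$ over each dyadic cube of side $2^{-k}$. Put $f_0=E_0f$,
and $f_k=E_kf-E_{k-1}f$ for $k\ge1$. Then $f=\sum_{k\ge0}f_k$ in $L^2$,
$\|f_k\|_p\le2\|f\|_p$, and Lemma \ref{onescale} applies to $f_k$. Therefore
\[
\Big|\int f\cdot\nabla^{m-1}w_\e\Big|\le C\e\sum_{k\ge0}2^{-k/10}\|f\|_p
\le C\e\|f\|_p ,
\]
and by duality $\|\nabla^{m-1}w_\e\|_q\le C\e$. Also, (\ref{K2}) and the Sobolev
inequality give
\[
\|\nabla^{m-1}K(1_{\Omega\setminus\Sigma}U)\|_q\le C\e\|U\|_q\le C\e .
\]
In view of (\ref{w}), $\|\nabla^{m-1}(u_\e-u_0)\|_{L^q(\Omega)}\le C\e$. Since
$u_\e-u_0\in H^m_0(\Omega)\subset W_0^{m-1,q}(\Omega)$, Poincar\'e's inequality
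controls the derivatives of lower order, and (\ref{rate}) follows.
\end{proof}

\begin{remark}\label{larger}
The estimate (\ref{rate}) holds, with $C$ depending also on $q$, whenever
\[
0<\theta:=\frac12-\frac1q<\min\Big\{\frac3{5d},\ \frac1{2d-2}\Big\}.
\]
This range contains $\theta=\frac1{2d}$ in its interior. Indeed, the condition
$\theta<\frac1{2d-2}$ ensures that $H^1$ embeds in $L^q$ and in $L^{2q-2}$, so
Lemmas \ref{smooth} and \ref{trace} remain valid. With $p=q'$, the factor
$r^{-1/2}$ in (\ref{bernstein}) becomes $r^{-d\theta}$, the bound in
(\ref{energy}) becomes $Cr^{1-d\theta}$, and the $\ell^q$ norm of $(c_i)$ is at
most $C\e^{1/2}R^{(d-1)\theta}$. The same choice $R=r^{4/5}$ then replaces
$r^{1/10}$ in (\ref{gain}) by
\[
r^{\frac35-d\theta}+r^{\frac25-\frac{(d+4)\theta}5},
\]
and both exponents are positive when $\theta<\frac3{5d}$.
\end{remark}

\end{document}
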